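\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ABSM}{\textsc{ABSM}}
\newcommand{\AG}{\textsc{Adaptive Greedy}$^+$}
\newcommand{\Single}{\textsc{Single}}
\newcommand{\OG}{\textsc{1-Guess Adaptive Greedy}$^+$}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Budgeted Adaptive Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of an adaptive monotone and adaptive submodular function, in the sense of Golovin \& Krause~\cite{GK}, subject to a knapsack constraint that must hold in every realization. The optimal approximation ratio is known to be $\alpha=1-1/e$ when all costs are equal, and also when the input is deterministic. For the general problem, the best guarantee we know of is $\alpha/2\approx 0.316$, and it was open whether $\alpha$ can be reached.

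We show that it cannot, and that the optimal ratio is
\[
\rho=\frac{\alpha}{1+\alpha}=\frac{e-1}{2e-1}\approx 0.387 .
\]
On the positive side, one of $2n+2$ simple greedy policies always collects a $\rho$ fraction of the value of the best adaptive policy. This gives a $(\rho-\eps)$-approximation in time polynomial in $n$ and $1/\eps$. The policies and their analysis build on the single-guess approach of Feldman, Nutov \& Shoham~\cite{FNS}. On the negative side, a $(\rho+\eps)$-approximation requires $2^{\Omega(\sqrt n)}$ oracle queries, even when the prior distribution is known explicitly.
\end{abstract}

\section{Introduction}\label{s:intro}

In many applications of submodular maximization, the effect of an item becomes known only after the item is paid for. A sensor may turn out to be broken, a label may be surprising, and a seeded user may fail to influence anyone. Golovin \& Krause~\cite{GK} introduced \emph{adaptive submodularity} to capture such applications. In their model every item has a random state, which is revealed when the item is selected, and a solution is a \emph{policy} that chooses each item based on the states seen so far. They showed that, under a cardinality constraint, the greedy policy collects an $\alpha=1-1/e$ fraction of the expected value of the best policy. This is tight already for deterministic inputs~\cite{NW}.

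Items usually have different costs, and the budget usually cannot be exceeded. We call the resulting problem \textsc{Adaptive Budgeted Submodular Maximization}, or {\ABSM}; Section~\ref{s:notation} defines it formally.

The deterministic special case of {\ABSM} is well understood. Following Khuller, Moss \& Naor~\cite{KMN}, Sviridenko~\cite{Svir} obtained the ratio $\alpha$ by guessing three elements of an optimal solution and completing them greedily by \emph{density}, that is, by marginal value per unit of cost. Feldman, Nutov \& Shoham~\cite{FNS} and Kulik, Schwartz \& Shachnai~\cite{KSS} showed that two guesses are enough. Without guesses, the better of the greedy solution and the best single item was analyzed by Wolsey~\cite{W} and by Cohen \& Katzir~\cite{CK}, and its ratio is now known to be about $0.429$~\cite{FNS,KSS,BXB}. The algorithm \textsc{Greedy}$^+$ of Yaroslavtsev, Zhou \& Avdiukhin~\cite{YZA}, which tries to extend every greedy prefix by one item, has ratio $1/2$. Adding a single guess raises this above $0.617$~\cite{FNS}.

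Much less is known for the adaptive problem. The algorithms with ratio $1/2$ or more refer to particular elements of a fixed optimal solution, and they compare solutions in hindsight. In {\ABSM} the optimal set is random, and a selection cannot be undone. The analysis of~\cite{GK} does handle costs, but it gives the ratio $\alpha$ only for a greedy policy whose last item may exceed the budget. Taking the better of this policy without its last item and the best single item gives $\alpha/2\approx0.316$; see~\cite{YT} for a guarantee of this type in influence maximization. Later work obtained the ratios $1/9$~\cite{AFLLR} and $1/10$~\cite{Tang} for non-monotone objectives. To the best of our knowledge, the gap between $\alpha/2$ and $\alpha$ for monotone objectives has remained open.\footnote{The introduction of~\cite{AFLLR} remarks that the greedy-or-singleton algorithm loses a factor of $2$ and can be adjusted to the adaptive setting. Its ratio is below $0.43$ already for deterministic inputs~\cite{KSS}, and Theorem~\ref{t:2} rules out the ratio $1/2$ for every efficient adaptive algorithm.}

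We close this gap. Let $\rho=\alpha/(1+\alpha)=(e-1)/(2e-1)$. Our algorithm, {\OG}, considers $2n+2$ \emph{candidate} policies. Each candidate starts by selecting at most one fixed item. It then either selects the best item that still fits, or runs a density greedy procedure with an early stopping rule.

\begin{restatable}{theorem}{AlgTheorem}\label{t:1}
In every instance of {\ABSM}, one of the $2n+2$ candidates has value at least $\rho\cdot\OPT$, where $\rho>0.387$. Consequently, for every $\eps\in(0,1)$, {\OG} has approximation ratio $\rho-\eps$ and uses $O(n^4\eps^{-2}\log(n/\eps))$ oracle queries and samples from the prior.
\end{restatable}

The proof rests on the key idea of~\cite{FNS}. One views the greedy value as a function of the spent budget, and derives a differential inequality for it after setting aside the costliest optimal item. The items that no longer fit are then paid for by a \textsc{Greedy}$^+$ step or by a single guess. Two changes make this work without a fixed optimal set. First, we apply the differential inequality separately to each run, and integrate it against weights that may depend on what the run has observed. Second, the guess is not taken from an optimal solution. It is an item whose value is large relative to its cost, and if there is no such item, then no guess is needed.

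The constant $\rho$ is the one that Cohen \& Katzir~\cite{CK} proved for the deterministic greedy-or-singleton algorithm, where it is not tight. Our second result shows that in the adaptive problem it is tight for all algorithms.

\begin{restatable}{theorem}{HardTheorem}\label{t:2}
For every constant $\eps>0$, every randomized algorithm for {\ABSM} with approximation ratio $\rho+\eps$ makes $2^{\Omega(\sqrt n)}$ oracle queries. This holds even if the prior is known explicitly, the algorithm may evaluate the objective $f(S,\phi)$ itself, $f(\cdot,\phi)$ is monotone and submodular for every realization $\phi$, and $f(S,\phi)$ depends only on the states of the items of $S$.
\end{restatable}

Thus, adaptivity and non-uniform costs are each harmless alone, but together they lower the optimal ratio from $0.632$ to $0.387$. The instances behind Theorem~\ref{t:2} have correlated states, as the model of~\cite{GK} allows. We do not determine the optimal ratio for the special case of independent states.

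\subparagraph*{Paper Structure.} Section~\ref{s:notation} contains the definitions, the algorithm and the averaging argument on which the analysis is based. Theorem~\ref{t:1} is proved in Section~\ref{s:alg}, and Theorem~\ref{t:2} in Section~\ref{s:hard}. One numerical inequality is verified in Appendix~\ref{app:missing}.

\section{Notation and Pseudocode of Policies}\label{s:notation}

\paragraph*{Definitions}

Let $V$ be a set of $n$ items. A \textbf{realization} $\phi$ assigns to every item a state from a finite set, and the true realization $\Phi$ is drawn from a prior distribution. An \textbf{observation} $\psi$ assigns states to a subset $\dom(\psi)\subseteq V$. We write $\psi\subseteq\psi'$ if $\psi'$ extends $\psi$, and we only consider realizations and observations of positive probability. The objective is a non-negative function $f(S,\phi)$ of a set $S\subseteq V$ and a realization. The \textbf{marginal value} of an item $v$ is
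\[
\Delta(v\mid\psi)=\E\big[f(\dom(\psi)\cup\{v\},\Phi)-f(\dom(\psi),\Phi)\;\big|\;\psi\subseteq\Phi\big],
\]
which is $0$ for $v\in\dom(\psi)$. The objective is \textbf{adaptive monotone} and \textbf{adaptive submodular} if
\[
\Delta(v\mid\psi)\ge\Delta(v\mid\psi')\ge0\qquad\text{for all $v\in V$ and $\psi\subseteq\psi'$.}
\]

A \textbf{policy} $\pi$ selects items one at a time and sees the state of each selected item. Its value $\val(\pi)$ is the expectation of $f(S,\Phi)$, where $S$ is the final selected set. An instance of {\ABSM} consists of a prior, an objective with the above two properties, and costs $c\colon V\to(0,1]$. The budget is scaled to $1$, and a policy is \textbf{feasible} if it always obeys $c(S)=\sum_{v\in S}c(v)\le1$. We denote by $\OPT$ the largest value of a feasible policy.

An algorithm may query $\Delta$ and draw independent samples from the prior, both before and while it selects items. It has approximation ratio $r$ if it acts as a feasible randomized policy of value at least $r\cdot\OPT$.

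In Sections~\ref{s:notation} and~\ref{s:alg} we subtract the non-negative constant $\E[f(\varnothing,\Phi)]$ from $f$. This leaves $\Delta$ unchanged, and a ratio proved after the subtraction holds also before it. Once the coins of a policy are fixed, it reaches one of its possible observations $\psi$ exactly when $\psi\subseteq\Phi$. Hence, the value of a policy is the expected sum of the marginal values of its items, each taken with respect to the observation held when the item is selected.

We call an item \textbf{light} if its cost is at most $1/2$, and \textbf{heavy} otherwise. We also write $x^+=\max\{x,0\}$ and
\[
\lambda(x)=1-e^{-x},\qquad\text{so that }\alpha=\lambda(1)>0.632 .
\]

\paragraph*{Pseudocode of Policies}

Algorithm~\ref{alg:greedy} describes the policy {\AG}$(Y)$ for a guess $Y\subseteq V$ with $|Y|\le1$. It repeatedly selects a densest light item. Unlike \textsc{Greedy}$^+$, it cannot return to an earlier prefix. Instead, it finishes with a single item as soon as this item is comparable to what the remaining budget promises. Ties are broken in a fixed way, and a maximum over the empty set is $0$.

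\begin{algorithm}[ht]
\caption{{\AG}$(Y)$}\label{alg:greedy}
\DontPrintSemicolon
Select the item of $Y$, if there is one. Let $\psi_0$ be the resulting observation, and let $b_0\gets1-c(Y)$.\;
\For{$i=0,1,2,\dots$}{
Let $d_i\gets\max\{\Delta(v\mid\psi_i)/c(v): v\text{ is light}\}$ and $M_i\gets\max\{\Delta(v\mid\psi_i):c(v)\le b_i\}$.\;
\If{$M_i\ge\frac58\lambda(b_i)\,d_i$\label{line:rule}}{Select an item attaining $M_i$ (nothing if $M_i=0$) and stop. The run \emph{finishes}.}
Let $s_{i+1}$ be a light item attaining $d_i$.\;
\If{$c(s_{i+1})>b_i$}{Stop. The run \emph{overflows}.}
Select $s_{i+1}$, add its state to $\psi_i$ to get $\psi_{i+1}$, and let $b_{i+1}\gets b_i-c(s_{i+1})$.\;
}
\end{algorithm}

The policy {\Single}$(Y)$ selects the item of $Y$, if there is one, and then an item attaining $M_0$ (nothing if $M_0=0$). The \textbf{candidates} are the policies {\AG}$(Y)$ and {\Single}$(Y)$ for all $Y$ with $|Y|\le1$. They are deterministic and feasible, and each makes $O(n^2)$ queries. Algorithm~\ref{alg:guess} chooses among them by simulation.

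\begin{algorithm}[ht]
\caption{\OG}\label{alg:guess}
\DontPrintSemicolon
\For{every candidate $\pi$}{
Simulate $\pi$ on $\Theta(n\eps^{-2}\log(n/\eps))$ independent samples from the prior.\;
Estimate $\val(\pi)$ by the average, over these runs, of the sum of the marginal values collected.\;
}
Execute a candidate with the largest estimate on the true realization.\;
\end{algorithm}

\paragraph*{Basic Analysis}

The role of the optimal set is played by the following quantity, which is the optimum of a linear knapsack problem:
\[
K(\psi)=\max\Big\{\sum_{v\in S}\Delta(v\mid\psi):S\subseteq V,\ c(S)\le1\Big\}.
\]
The next lemma is the concatenation argument of Golovin \& Krause~\cite{GK}.

\begin{lemma}\label{l:concat}
If $\pi$ is a possibly randomized policy with final observation $\Psi$, then $\OPT\le\val(\pi)+\E[K(\Psi)]$.
\end{lemma}
\begin{proof}
Let $\pi^*$ be an optimal feasible policy. Run $\pi$, and then run $\pi^*$ from its beginning on the same realization. Running the two policies in the opposite order produces the same set, so by adaptive monotonicity the combined policy has value at least $\OPT$. The items added by $\pi^*$ cost at most $1$ in total. By adaptive submodularity, each such item $v$ has marginal value at most $\Delta(v\mid\Psi)$ when it is added. The combined policy therefore has value at most $\val(\pi)+\E[K(\Psi)]$.
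\end{proof}

Consider now a run of {\AG}$(Y)$. Let $B=b_0$, and let $m=\sum_{v\in Y}\Delta(v\mid\varnothing)$ be the value of the guess. Let $\ell$ be the iteration in which the run stops, and define
\[
x_i=B-b_i,\qquad z=x_\ell,\qquad b=b_\ell,\qquad\delta=d_\ell .
\]
As in~\cite{FNS}, we use the spent budget as a continuous time. For $x\in[0,z]$, let $i(x)$ be the largest $i\le \ell$ with $x_i\le x$, and set
\[
\psi(x)=\psi_{i(x)},\qquad d(x)=d_{i(x)},\qquad K(x)=K(\psi(x)),\qquad g(x)=\int_0^x d(t)\,\mathrm dt .
\]
The function $d$ is non-increasing with $d(z)=\delta$, and $g(x_i)$ is the total marginal value of $s_1,\dots,s_i$.

Let $M^*$ be $M_\ell$ if the run finishes, and $0$ if it overflows. We define the \emph{gain} $\Gamma$ and the \emph{remainder} $R$ of the run by
\[
\Gamma=g(z)+M^*,\qquad R=\lambda(b)\,\delta-M^* .
\]
The value of the policy is $m+\E[\Gamma]$. The following observation is immediate from the pseudocode.

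\begin{observation}\label{o:R}
If the run finishes, then $R\le\frac38\lambda(b)\delta$ and $R\le\frac35M_\ell$. If it overflows, then $R=\lambda(b)\delta$, and the item $s_{\ell+1}$ obeys $0<b<c(s_{\ell+1})\le\frac12$ and $\Delta(s_{\ell+1}\mid\psi_\ell)=\delta\cdot c(s_{\ell+1})$.
\end{observation}

We would like to average the bound of Lemma~\ref{l:concat} over the prefixes of the run. A \textbf{weighting} assigns to every run non-negative numbers $a_0,\dots,a_\ell$ that sum to $\lambda(B)$, such that $a_i$ is determined by $\psi_0,\dots,\psi_i$.

\begin{lemma}\label{l:weight}
Every weighting obeys $\lambda(B)(\OPT-m)\le\E\big[\sum_{i=0}^\ell a_i\,(g(x_i)+K(\psi_i))\big]$.
\end{lemma}
\begin{proof}
Draw $U$ uniformly from $[0,\lambda(B)]$, follow {\AG}$(Y)$, and stop at the first observation $\psi_i$ with $a_0+\dots+a_i\ge U$. This is a randomized policy, because $a_i$ is known once $\psi_i$ is seen. Given $\Phi$, it stops at $\psi_i$ with probability $a_i/\lambda(B)$, and it has then collected a total marginal value of $m+g(x_i)$. Now apply Lemma~\ref{l:concat}.
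\end{proof}

The \textbf{basic weighting} is given by $a_i=\int_{x_i}^{x_{i+1}}e^{x-B}\,\mathrm dx$ for $i<\ell$ and $a_\ell=\lambda(b)$. These numbers sum to $\lambda(B)$. Moreover, $\psi_i$ determines whether $i=\ell$, and if not, it determines $x_{i+1}$. Since $g$ is non-decreasing, Lemma~\ref{l:weight} gives
\begin{equation}\label{e:basic}
\lambda(B)(\OPT-m)\le\E\Big[\int_0^z e^{x-B}\big(g(x)+K(x)\big)\,\mathrm dx+\lambda(b)\big(g(z)+K(z)\big)\Big].
\end{equation}
The weights are chosen so that $e^{x-B}(g(x)+d(x))$ is the derivative of $e^{x-B}g(x)$. Thus, every run obeys
\begin{equation}\label{e:identity}
\int_0^z e^{x-B}\big(g(x)+d(x)\big)\,\mathrm dx+\lambda(b)\big(g(z)+\delta\big)=g(z)+\lambda(b)\delta=\Gamma+R .
\end{equation}

\section{Analyzing \texorpdfstring{\OG}{1-Guess Adaptive Greedy+} (Theorem~\ref{t:1})}\label{s:alg}

This section proves our positive result, which we restate here.

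\AlgTheorem*

The second part of the theorem follows from the first. Every single item is feasible, so every marginal value is at most $\OPT$. The sum of the marginal values in a run of a candidate therefore lies in $[0,n\cdot\OPT]$. Its mean is at most $\OPT$, so its variance is at most $n\cdot\OPT^2$. By Bernstein's inequality and a union bound, with probability at least $1-\eps/2$ all the estimates of Algorithm~\ref{alg:guess} are accurate up to $\eps\cdot\OPT/4$. Hence, the algorithm has value at least $(\rho-\eps)\OPT$.

It remains to prove the first part. We may assume $\OPT>0$, and we scale $f$ so that $\OPT=1/\rho=1+1/\alpha$. The candidates are not affected by scaling, and our goal becomes to find one of value at least $1$. If some item has $\Delta(v\mid\varnothing)>1$, then {\Single}$(\varnothing)$ is such a candidate. We therefore assume throughout this section that all marginal values are at most $1$.

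The next lemma sets aside the costliest item of a feasible set. It is our counterpart of the basic lemma of~\cite{FNS}.

\begin{lemma}\label{l:K}
In every run and for every $x\in[0,z]$,
\[
K(x)\;\le\; d(x)+\max_{r\text{ heavy}}\big(\Delta(r\mid\psi(x))-c(r)d(x)\big)^+\;\le\; d(x)+\Big(1-\frac{d(x)}2\Big)^+\;\le\;\max\{d(x),2\}.
\]
\end{lemma}
\begin{proof}
A set of cost at most $1$ contains at most one heavy item. If it contains none, then its marginal values sum to at most $d(x)$. If it contains a heavy item $r$, then they sum to at most $\Delta(r\mid\psi(x))+(1-c(r))d(x)$. This proves the first inequality. The second holds because $\Delta(r\mid\psi(x))\le1$ and $c(r)>1/2$, and the third is immediate.
\end{proof}

Define
\[
\theta(c)=0.45+0.65\,c ,
\]
and call a light item $v$ \textbf{valuable} if $\Delta(v\mid\varnothing)>\theta(c(v))$. Section~\ref{ss:none} shows that no guess is needed when there are no valuable items, and Section~\ref{ss:some} shows that otherwise one of them is a good guess. Theorem~\ref{t:1} follows from Propositions~\ref{p:none} and~\ref{p:some} below.

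Both sections use the fact that $\lambda(c)/c=\int_0^1e^{-ct}\,\mathrm dt$ is at most $1$ and has derivative at least $-1/2$.

\subsection{Instances without Valuable Items}\label{ss:none}

In this section we assume that no item is valuable, and we analyze {\AG}$(\varnothing)$. Thus, $B=1$ and $m=0$. Let $\nu(c)=\theta(c)\lambda(c)/c$. On $(0,1/2]$ we have $\nu'(c)\ge0.65e^{-c}-0.225>0$, so $\nu$ is increasing, while $\theta(c)/c$ is decreasing. We use the values
\begin{equation}\label{e:values}
\frac{\theta(1/3)}{1/3}=2,\qquad\frac{\theta(1/2)}{1/2}=1.55,\qquad\nu(\tfrac13)=2\lambda(\tfrac13)<0.567,\qquad\nu(\tfrac12)<0.61 .
\end{equation}
A light item of cost $c$ never has density above $\theta(c)/c$. By Observation~\ref{o:R}, every run that overflows therefore obeys
\begin{equation}\label{e:overflow}
\delta\le\theta(b)/b\qquad\text{and}\qquad R\le\nu(b).
\end{equation}

Let $\sigma$ be the smallest $x\in[0,z]$ with $d(x)<2$, or $z$ if there is no such $x$. Note that $\sigma$ is one of the points $x_i$. Define
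\[
\Lambda=\lambda(1-\sigma)\qquad\text{and}\qquad H=\max_{r\text{ heavy}}\big(\Delta(r\mid\psi(\sigma))-c(r)\delta\big)^+\le\Big(1-\frac\delta2\Big)^+ .
\]
Here $\Lambda$ is the total basic weight from time $\sigma$ on, including $a_\ell$. By Lemma~\ref{l:K} and adaptive submodularity,
\begin{equation}\label{e:KH}
K(x)\le d(x)\ \text{ for }x<\sigma,\qquad K(x)\le d(x)+H\ \text{ for }x\ge\sigma .
\end{equation}

The basic weighting is slightly too weak for one kind of run. In such a run the density is high while the first half of the budget is spent, and then it drops, at a point where two items of cost close to $1/2$ no longer fit. Since $K$ is much smaller after the drop, it pays to postpone some weight whenever the density is high. Let
\[
I=\big\{x\in[\tfrac13,\tfrac12]:x<z\text{ and }d(x)\ge\tfrac73\big\},\qquad y=\min\{z,\tfrac23\},
\]
and for $x\in I$ let $D(x)=\min\{d(x),3\}$ and $\mu(x)=D(x)/(2d(x))$. We move weight from $I$ to time $y$ at rate $\mu$. The effect of this transfer is measured by
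\[
T=\int_I\mu(x)\big(g(y)+K(y)-g(x)-d(x)\big)\,\mathrm dx .
\]

\begin{lemma}\label{l:transfer}
$\alpha\cdot\OPT\le\E[\Gamma]+\E[\Lambda H+R+T]$.
\end{lemma}
\begin{proof}
Start from the basic weighting. For every $i<\ell$, subtract from $a_i$ the integral of $\mu$ over $I\cap[x_i,x_{i+1})$, and add the total amount subtracted to $a_{i(y)}$. On $I$ we have $\mu(x)\le1/2<e^{-2/3}\le e^{x-1}$, so the weight density stays non-negative. The index $i(y)$ is the first $i$ for which $i=\ell$ or $x_{i+1}>2/3$. It is recognized when $\psi_{i(y)}$ is seen, and at that point $I$ and $\mu$ are already known. Hence, we obtain a weighting.

Apply Lemma~\ref{l:weight} to this weighting, bound $g(x_{i(x)})$ by $g(x)$, and use~\eqref{e:KH} for all the weight that was not moved. Since $I\subseteq[0,\sigma)$, the resulting bound for a run is the left side of~\eqref{e:identity}, plus $\Lambda H$, plus $T$.
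\end{proof}

Our goal is now to show that $\Lambda H+R+T\le\alpha$ in every run. We begin with bounds on $T$.

\begin{observation}\label{o:T}
Every run obeys the following.
\begin{enumerate}
\item[(a)] $T\le\frac1{16}$, and $T\le\frac1{48}$ if $z\le\frac12$.
\item[(b)] $\Lambda+T\le\alpha$.
\item[(c)] If $b\ge\frac13$, then $T\le\frac12\int_I\big(\delta+H-D(x)(b+x)\big)\,\mathrm dx$.
\end{enumerate}
\end{observation}
\begin{proof}
For $x\in I$ we have $g(y)-g(x)\le(y-x)d(x)$, so the integrand of $T$ is at most
\begin{equation}\label{e:integrand}
\mu(x)K(y)-\tfrac12D(x)(1-y+x).
\end{equation}
By Lemma~\ref{l:K}, $K(y)\le\max\{d(y),2\}\le d(x)$. Thus, \eqref{e:integrand} is at most $\frac32(y-x)$, and integration gives~(a). If $I$ is empty, then $T=0$ and $\Lambda\le\alpha$. Otherwise $\sigma\ge1/3$, so $\Lambda+T\le\lambda(2/3)+1/16<0.55$. This proves~(b). If $b\ge1/3$, then $y=z=1-b$, and (c) follows from~\eqref{e:integrand} because $\mu(x)\le1/2$ and $K(z)\le\delta+H$.
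\end{proof}

\begin{lemma}\label{l:easy}
If the run finishes, or overflows with $b\le1/3$, then $\Lambda H+R+T\le\alpha$.
\end{lemma}
\begin{proof}
Let $\kappa=\min\{1,\delta/2\}$, so that $H\le1-\kappa$. It suffices to find $\gamma$ with $R\le\gamma\kappa$ and $\gamma+T\le\alpha$. Indeed, then $\Lambda H+R\le\max\{\Lambda,\gamma\}$, and we are done by Observation~\ref{o:T}(b).

If the run overflows with $b\le1/3$, then $R\le\lambda(1/3)\delta$ and $R\le\nu(1/3)$ by~\eqref{e:overflow}. We take $\gamma=0.567$, which obeys $\gamma+1/16<\alpha$.

If the run finishes, then $R\le\frac38\alpha\delta\le\delta/4$ and $R\le0.6M_\ell$. When $b\le1/2$, only light items fit, so $M_\ell\le\theta(1/2)=0.775$ and $\gamma=0.567$ works again. When $b>1/2$, we have $T\le1/48$, and $\gamma=0.6$ works.
\end{proof}

The remaining runs are the ones for which the stopping rule and the transfer were designed. The next lemma shows that a heavy item of high density can be lost only while the greedy density is much higher.

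\begin{lemma}\label{l:lost}
Suppose that the run overflows with $b>1/3$. Let $r$ be a heavy item, and write $c=c(r)$, $p=\Delta(r\mid\psi(\sigma))$ and $h=p-1.55c$. If $p>1.59c$, then $\Lambda\le\lambda(c)$, and $d(x)\ge2.27+3.2h$ for all $x\in[0,1-c]$.
\end{lemma}
\begin{proof}
By~\eqref{e:values} and~\eqref{e:overflow}, $\delta<2$, and so $d(\sigma)<2$. Also $\frac85p>1.272>2\alpha$. If $r$ had fit in iteration $i(\sigma)$, then the condition of Line~\ref{line:rule} would have held, and the run would have finished. Hence $1-\sigma<c$, which gives $\Lambda\le\lambda(c)$.

Let $j$ be the last iteration with $b_j\ge c$. Then $j<i(\sigma)$, so $d_j\ge2$ and $M_j\ge\Delta(r\mid\psi_j)\ge p$. Let $s=c(s_{j+1})$. From $2\le d_j\le\theta(s)/s$ we get $s\le1/3$ and $\lambda(s)d_j\le\nu(s)<0.567$. The condition of Line~\ref{line:rule} failed in iteration $j$, and $b_j<c+s$. Therefore,
\[
1.6\,p<\lambda(c+s)\,d_j=\lambda(c)d_j+e^{-c}\lambda(s)d_j\le\lambda(c)d_j+0.567e^{-c}.
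\]
Substituting $p=1.55c+h$ yields
\[
d_j>\frac{2.48\,c-0.567e^{-c}}{\lambda(c)}+\frac{1.6}{\lambda(c)}\cdot h .
\]
The first term is increasing in $c$, because $c/\lambda(c)$ increases and $e^{-c}/\lambda(c)$ decreases. At $c=1/2$ it exceeds $2.27$. In the second term, $h>0$, and $\lambda(c)<1/2$ because $c<1/1.59<\ln2$. Thus, $d_j\ge2.27+3.2h$. Finally, $x\le1-c$ implies $x<x_{j+1}$, and hence $d(x)\ge d_j$.
\end{proof}

\begin{lemma}\label{l:hard}
If the run overflows with $b>1/3$, then $\Lambda H+R+T\le\alpha$.
\end{lemma}
\begin{proof}
Here $1/3<b<1/2$, $\delta<2$ and $R=\lambda(b)\delta$. Recall that $I\subseteq[1/3,1/2]$, and that $7/3\le D(x)\le3$ on $I$. If $H=0$, then~\eqref{e:overflow} and Observation~\ref{o:T}(c) give
\[
R+T\le0.61+\frac12\int_{1/3}^{1/2}\Big(2-\frac73\Big(\frac13+x\Big)\Big)\,\mathrm dx=0.61+\frac1{48}<\alpha ,
\]
where we used that the last integrand is positive. Assume from now on that $H>0$, let $r$ be a heavy item attaining $H$, and define $c$, $p$ and $h$ as in Lemma~\ref{l:lost}. Then $H=p-c\delta$, and $\Lambda H+R=L(\delta)$ for the affine function
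\[
L(\xi)=\Lambda\cdot(p-c\xi)+\lambda(b)\,\xi .
\]
If $L(\delta)\le\Lambda$, then we are done by Observation~\ref{o:T}(b). Since $L(0)\le\Lambda$, we may thus assume that $L$ is increasing.

\medskip\noindent\emph{Case 1: $p\le1.59c$.} As $\delta<p/c$, we have $L(\delta)\le L(p/c)\le1.59\lambda(1/2)<0.626$. Also $\delta+H=p+(1-c)\delta\le1.59$, so Observation~\ref{o:T}(c) gives $T\le\frac1{12}(1.59-\frac73\cdot\frac23)<0.003$. The sum of these bounds is less than $\alpha$.

\medskip\noindent\emph{Case 2: $p>1.59c$.} Now Lemma~\ref{l:lost} applies, and $0.02<h<0.225$. We first reduce to the extreme point $b=1/2$, $\delta=1.55$. Let $t=(\delta-1.55)^+$ and $\beta=1/2-b$. The number $p-c(1.55+t)=h-ct$ equals either $h$ or $H$, so it is positive. Since $\Lambda\le\lambda(c)$,
\[
L(\delta)\le L(1.55+t)\le\lambda(c)h-c\lambda(c)t+\lambda(b)(1.55+t).
\]
Moreover, $\delta+H=p+(1-c)\delta\le1.55+h+t/2$, so Observation~\ref{o:T}(c) gives
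\[
T\le T_0+\frac t{24}+\frac\beta4,\qquad\text{where}\qquad T_0=\frac12\int_I\Big(1.55+h-D(x)\Big(\frac12+x\Big)\Big)\,\mathrm dx .
\]
Adding the two bounds and using $c\lambda(c)-\frac1{24}\ge\frac12\lambda(\frac12)-\frac1{24}>0.155$, we get
\[
L(\delta)+T\le\lambda(c)h+T_0+\Big[\lambda(b)(1.55+t)-0.155\,t+\frac\beta4\Big].
\]
The expression in brackets is increasing in $t$, as $\lambda(b)>0.28$. By~\eqref{e:overflow}, $t$ is at most $\theta(b)/b-1.55=0.9\beta/b$, and this upper bound is at least $1.8\beta$. Replacing $t$ by the upper bound shows that the expression is at most $\nu(b)-0.155\cdot1.8\beta+\beta/4\le0.61$. Thus,
\begin{equation}\label{e:reduced}
L(\delta)+T\le0.61+\lambda(c)h+T_0 .
\end{equation}

It remains to bound the right side in terms of $h$. From $p\le1$ we get $c\le(1-h)/1.55$. By the concavity of $\lambda$,
\[
\lambda(c)\le\lambda(\tfrac12)+e^{-1/2}(c-\tfrac12)\le0.482-0.39h .
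\]
The interval $J=[1/3,1-c]$ has length $\omega=2/3-c\ge0.02+0.64h$. Since $7/3<2.27+3.2h<3$, Lemma~\ref{l:lost} shows that $J\subseteq I$ and that $D(x)\ge2.27+3.2h$ on $J$. The integrand of $T_0$ is negative on all of $I$, because $1.775<\frac73\cdot\frac56$. We may therefore restrict the integral to $J$, and obtain
\begin{align*}
-T_0&\ge\frac\omega2\Big((2.27+3.2h)\Big(\frac56+\frac\omega2\Big)-1.55-h\Big)\\
&\ge(0.01+0.32h)(0.364+2.42h)\;\ge\;0.0036+0.14h+0.77h^2 .
\end{align*}
Plugging these bounds into~\eqref{e:reduced} gives
\[
L(\delta)+T\le0.6064+0.342h-1.16h^2\le0.6064+\frac{0.342^2}{4\cdot1.16}<0.6317<\alpha .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:none}
If no item is valuable, then {\AG}$(\varnothing)$ has value at least $1$.
\end{proposition}
\begin{proof}
By Lemmata~\ref{l:transfer}, \ref{l:easy} and~\ref{l:hard}, its value is $\E[\Gamma]\ge\alpha(\OPT-1)=1$.
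\end{proof}

\subsection{Instances with a Valuable Item}\label{ss:some}

Assume now that a valuable item exists. Let $u$ be a light item maximizing $\Delta(u\mid\varnothing)-0.65c(u)$, and let $\tau>0.45$ be the maximum. We analyze the guess $Y=\{u\}$, for which $B=1-c(u)\ge1/2$ and $m=\tau+0.65c(u)$. Define
\[
a=\begin{cases}1.787&\text{if }\tau\le0.55,\\ 2&\text{if }\tau>0.55.\end{cases}
\]
The next lemma charges the remainder of a run to $M_0$, which is the marginal value that {\Single}$(Y)$ collects after the guess.

\begin{lemma}\label{l:charge}
Every run of {\AG}$(Y)$ obeys
\[
R-\lambda(B)\min\{1,\delta/2\}\le\big(a-1-\lambda(B)\big)M_0 .
\]
\end{lemma}
\begin{proof}
Write $\kappa=\min\{1,\delta/2\}$, and note that $a-1-\lambda(B)>0$. We use Observation~\ref{o:R}. Suppose first that the run finishes. If $\delta\le2$, then $R\le\frac38\lambda(b)\delta\le\lambda(B)\kappa$. If $\delta>2$, then $\kappa=1\ge M_\ell$, so $R-\lambda(B)\kappa\le(0.6-\lambda(B))M_\ell$. This suffices because $0.6<a-1$ and $M_\ell\le M_0$.

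Suppose now that the run overflows. Let $s=c(s_{\ell+1})$ and $p=s\delta=\Delta(s_{\ell+1}\mid\psi_\ell)$. Since $s\le1/2\le B$, we have $p\le M_0$. Furthermore, $R\le\frac{\lambda(s)}s\,p\le p$ and $\kappa\ge p$. This proves the lemma for $a=2$.

For $a=1.787$, let $t=1/2-s$. Then $\lambda(s)/s\le2\lambda(1/2)+t/2\le0.787+t/2$. We claim that $\kappa\ge(1+1.5t)p$. On the one hand, $\delta/2=p/(1-2t)\ge(1+2t)p$. On the other hand, the choice of $u$ gives $p\le\tau+0.65s\le0.875-0.65t$, and so
\[
(1+1.5t)p\le0.875+0.6625t-0.975t^2<1 .
\]
This proves the claim. As $1.5\lambda(B)>1/2$, we conclude that
\[
R-\lambda(B)\kappa\le\big(0.787+t/2-\lambda(B)(1+1.5t)\big)p\le\big(0.787-\lambda(B)\big)M_0 .\qedhere
\]
\end{proof}

We also need a one-variable inequality, whose proof appears in Appendix~\ref{app:missing}.

\begin{restatable}{lemma}{NumLemma}\label{l:num}
For $(a,a')\in\{(1.787,\,0.55),\ (2,\,0.45)\}$ and every $c\in[0,1/2]$,
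\[
\Big(\frac a{\lambda(1-c)}-2\Big)(a'-0.65c)<\frac1{e-1}.
\]
\end{restatable}

\begin{proposition}\label{p:some}
At least one of {\AG}$(\{u\})$ and {\Single}$(\{u\})$ has value at least $1$.
\end{proposition}
\begin{proof}
Assume otherwise. Then $\E[\Gamma]<1-m$ and $\E[M_0]<1-m$. By Lemma~\ref{l:K}, $K(x)\le d(x)+1-\min\{1,\delta/2\}$ for all $x\in[0,z]$. Combining this with~\eqref{e:basic}, \eqref{e:identity} and Lemma~\ref{l:charge} gives
\[
\lambda(B)(\OPT-m)\le\E[\Gamma]+\lambda(B)+\big(a-1-\lambda(B)\big)\E[M_0]<\lambda(B)+\big(a-\lambda(B)\big)(1-m).
\]
Since $\OPT=1+1/\alpha=2+1/(e-1)$, this rearranges to
\[
\frac1{e-1}<\Big(\frac a{\lambda(B)}-2\Big)(1-m).
\]
The first factor on the right is positive, and $1-m=1-\tau-0.65c(u)$. We have $1-\tau<0.55$ when $a=1.787$, and $1-\tau<0.45$ when $a=2$. In both cases we contradict Lemma~\ref{l:num}.
\end{proof}

\section{Upper Bounding the Approximation Ratio (Theorem~\ref{t:2})}\label{s:hard}

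This section proves our negative result, which we restate here.

\HardTheorem*

Intuitively, our instances offer a choice between a safe item of value $\alpha$, which takes almost the whole budget, and a gamble on many small items. The gamble succeeds with a small probability $\eta$. It is then worth about $1/\eta$ to an optimal policy, but only about $\alpha/\eta$ to an efficient algorithm. One can test the gamble by selecting a small item, but after that the safe item no longer fits. An efficient algorithm therefore gets about $\alpha$ either way. The optimal policy uses a hidden set of very cheap \emph{hints} that predicts the outcome of the gamble, and so it gets about $\alpha+1$.

Fix a constant $\eta\in(0,1/2)$. Let $k$ be a large integer, and let $q$ be a prime in $[k^2,2k^2]$. Asymptotic notation refers to $k\to\infty$. The prior draws a uniformly random polynomial $P$ of degree less than $2k$ over $\F_q$, as in Shamir's secret sharing scheme~\cite{Shamir}. We identify the realization with $P$. The items are given by the following table.
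\begin{center}
\begin{tabular}{lccc}
\hline
Kind of item & Number & Cost & State\\
\hline
safe item $w$ & $1$ & $1-1/(2k)$ & constant\\
small items, forming a set $X$ & $k^2$ & $1/k$ & $P$\\
hints, one for each $t\in\F_q$ & $q$ & $1/(2k^2)$ & $P(t)$\\
\hline
\end{tabular}
\end{center}
There are at most $3k^2+1$ items. Other values of $n$ are obtained by adding items of cost $1$ that have a constant state and do not affect $f$.

All of the above is known to the algorithm. The objective depends on three hidden random objects: a uniform $k$-subset $O\subseteq X$, a uniform $k$-subset $A\subseteq\F_q$, and a table $\zeta\colon\F_q^k\to\{0,1\}$ whose entries equal $1$ with probability $\eta$. All these choices, including the entries of $\zeta$, are independent. Let $Z(P)=\zeta(P|_A)$, where $P|_A$ lists the values of $P$ on $A$ in a fixed order.

For the small items we use a function in the style of Nemhauser \& Wolsey~\cite{NW}. Let $\beta=1-1/k$ and $r=\lceil\eta k\rceil$. For $S\subseteq X$, define $j(S)=(|S\cap O|-r)^+$ and
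\[
F_O(S)=\min\Big\{1-\eta,\ 1-\beta^{|S|-j(S)}\Big(1-\frac{j(S)}k\Big)\Big\},\qquad
F_*(S)=\min\big\{1-\eta,\ 1-\beta^{|S|}\big\}.
\]
The objective function is
\[
f(S,P)=\alpha\cdot|S\cap\{w\}|+\frac1\eta\cdot
\begin{cases}
F_O(S\cap X)&\text{if }Z(P)=1,\\
\min\{1,|S\cap X|\}/k&\text{if }Z(P)=0.
\end{cases}
\]
We first check that this is a legal instance.

\begin{lemma}\label{l:legal}
The function $f$ is non-negative, adaptive monotone and adaptive submodular. Moreover, $f(\cdot,P)$ is monotone and submodular for every $P$, and $f(S,P)$ depends only on the states of the items of $S$.
\end{lemma}
\begin{proof}
Consider the second term in the minimum defining $F_O$. Adding a new item to $S$ increases this term by $\beta^{|S|-j(S)}/k$ if the item is in $O$, and by $\beta^{|S|-j(S)}(1-j(S)/k)/k$ otherwise. Both $j(S)$ and $|S|-j(S)$ are non-decreasing in $S$, so the term is monotone and submodular. Truncation preserves these properties. Hence, $f(\cdot,P)$ is non-negative, monotone and submodular. If $S\cap X$ is empty, then $f(S,P)$ does not depend on $P$. Otherwise, the states of $S$ determine $P$.

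Until it is selected, $w$ always has marginal value $\alpha$, and a hint always has marginal value $0$. Consider a small item. Since $F_O$ equals $1/k$ on every singleton, the marginal value of this item is $1/(\eta k)$ as long as no small item was selected, whatever the hints reveal. Once a small item is selected, $P$ is known. From then on the marginal value is an ordinary marginal of the submodular function $f(\cdot,P)$, so it lies in $[0,1/(\eta k)]$ and does not increase.
\end{proof}

\begin{observation}\label{o:opt}
For large enough $k$, the expectation of $\OPT$ over the hidden objects is at least $1+\alpha-3\eta$.
\end{observation}
\begin{proof}
Consider the policy that first selects the $k$ hints of $A$. This costs $1/(2k)$ and reveals $Z(P)$. If $Z(P)=0$, the policy selects $w$. Otherwise, it selects $k-1$ items of $O$, on which $F_O$ is at least $\min\{1-\eta,(k-1-r)/k\}\ge1-2\eta$. The policy is feasible, and its expected value is at least $(1-\eta)\alpha+(1-2\eta)$.
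\end{proof}

Fix now an algorithm that makes at most $Q=2^k$ queries to $\Delta$ and $f$. The queries may involve arbitrary observations, realizations and sets, including infeasible sets. In the \emph{real} experiment, the algorithm runs on the random instance defined above. In the \emph{ideal} experiment, $F_O$ is replaced by $F_*$, and $Z$ is replaced by a table $Z_*$ that gives every polynomial its own independent bit, equal to $1$ with probability $\eta$. The proof of Lemma~\ref{l:legal} shows that this is a legal instance too.

\begin{lemma}\label{l:couple}
The expected values of the algorithm in the two experiments differ by $o(1)$.
\end{lemma}
\begin{proof}
Treat the evaluation of the final set under the true realization as one more query. Each query specifies at most one polynomial and at most two subsets of $X$, such that its answer is determined by the value of $Z$ on the polynomial and the values of $F_O$ on the subsets. In particular, a query $\Delta(v\mid\psi)$ in which $\psi$ contains no small item has a fixed answer, by the proof of Lemma~\ref{l:legal}.

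Run both experiments with the same $P$ and the same coins, and generate $\zeta$ and $Z_*$ on demand from one common sequence of independent bits. The real experiment uses a new bit whenever it meets a new restriction to $A$, and the ideal experiment whenever it meets a new polynomial. The two executions are identical, unless the ideal one involves
\begin{enumerate}
\item[(i)] two distinct polynomials that agree on $A$, or
\item[(ii)] a set $S\subseteq X$ with $F_O(S)\ne F_*(S)$.
\end{enumerate}
The ideal execution is independent of $A$ and $O$, so we may fix it. Two distinct polynomials agree on fewer than $2k$ points. Hence, (i) has probability at most $(Q+1)^2(2k/q)^k\le(Q+1)^2(2/k)^k=o(1)$.

For (ii), note that $1-j/k\le\beta^j$ for integers $j\ge0$, which implies $F_*\le F_O\le1-\eta$. If $|S|\ge k\ln(1/\eta)$, then $F_*(S)=1-\eta$, and the two functions agree on $S$. On a smaller set they can differ only if $|S\cap O|>r$. This has probability at most
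\[
\binom kr\Big(\frac{|S|}{k^2}\Big)^r\le2^k\Big(\frac{\ln(1/\eta)}k\Big)^{r}=2^{-\Omega(k\log k)} .
\]
A union bound over $2(Q+1)$ sets shows that (ii) also has probability $o(1)$. The lemma follows because all values lie between $0$ and the constant $\alpha+1/\eta$.
\end{proof}

\begin{lemma}\label{l:ideal}
The expected value of the algorithm in the ideal experiment is at most $\alpha+o(1)$.
\end{lemma}
\begin{proof}
Consider the first time at which the algorithm decides to select $w$, a small item, or a $(k+1)$-st hint. If this never happens, its value is $0$. Otherwise, condition on its coins and on everything it has seen before this selection.

If the item is $w$, then no small item fits afterwards, and the final value is $\alpha$. In the other two cases $w$ does not fit afterwards. Since at most $k$ small items can be selected, the final value is then at most
\[
Z_*(P)\cdot\frac{1-\beta^k}\eta+\frac1{\eta k}.
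\]
So far the algorithm has seen at most $k$ values of $P$ and at most $Q$ entries of $Z_*$, and $P$ and $Z_*$ are independent. Under our conditioning, $P$ is therefore uniform over at least $q^k$ polynomials, and it is independent of the unseen entries of $Z_*$. Hence, $Z_*(P)=1$ with probability at most $\eta+Q/q^k=\eta+o(1)$. The lemma follows since $1-\beta^k=\alpha+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Choose $\eta$ so small that $(\rho+\eps)(1+\alpha-3\eta)>\alpha$. By Lemmata~\ref{l:couple} and~\ref{l:ideal}, an algorithm with at most $2^k$ queries has expected value at most $\alpha+o(1)$ on our random instance. By Observation~\ref{o:opt}, for large $k$ this is less than $(\rho+\eps)\E[\OPT]$. Hence, for some choice of $O$, $A$ and $\zeta$, the algorithm has value less than $(\rho+\eps)\OPT$. This instance has all the properties listed in the theorem by Lemma~\ref{l:legal}, and $k=\Omega(\sqrt n)$.
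\end{proof}

\appendix
\section{Missing Proof of Section~\ref{s:alg}}\label{app:missing}

\NumLemma*
\begin{proof}
The following table gives upper bounds on the left side at the multiples of $0.1$.
\begin{center}
\begin{tabular}{lcccccc}
\hline
$c$ & $0$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $0.5$\\
\hline
$(a,a')=(1.787,\,0.55)$ & $0.455$ & $0.491$ & $0.523$ & $0.551$ & $0.569$ & $0.572$\\
$(a,a')=(2,\,0.45)$ & $0.524$ & $0.528$ & $0.523$ & $0.504$ & $0.463$ & $0.386$\\
\hline
\end{tabular}
\end{center}
Consider an interval between two consecutive grid points. The function $1/\lambda(1-c)=\sum_{i\ge0}e^{i(c-1)}$ is increasing and convex. Thus, the first factor lies below its chord, and the chord rises over the interval by at most $a\,(1/\lambda(0.5)-1/\lambda(0.6))<0.326a$. The second factor is positive and linear, and it falls by $0.065$ over the interval. The product of these two linear functions exceeds the larger of its endpoint values by at most $\frac14\cdot0.326a\cdot0.065<0.0053a$. The left side is therefore at most
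\[
\max\{0.572+0.0053\cdot1.787,\ \ 0.528+0.0053\cdot2\}<0.5815<\frac1{e-1}.\qedhere
\]
\end{proof}

\end{document}
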